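# Exact low-temperature phase sequence of ANNNI films of arbitrary thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial next-nearest neighbour Ising (ANNNI) model is considered for films of $L$ layers with free surfaces. For every $L\ge 6$ and every ratio of the competing couplings, all phases that are stable at sufficiently low temperature are determined rigorously. They follow from an explicit arithmetic rule, and their number grows like $\sqrt L$. In thick films they include structures in which two different modulations occupy separate parts of the film.

---

A spatially modulated magnet confined to a thin film has to adjust its period to the thickness. For the ANNNI model, Selke and coworkers found a separate phase diagram for each thickness up to ten layers, using mean-field theory, simulations and low-order series [1–3]. They inferred which phases border the ferromagnet and noted that a single 3-band prefers the centre of the film. The further phases expected in thicker films were left open [3]. In this paper we derive the complete low-temperature phase diagram for all thicknesses, without approximation.

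The orders of the low-temperature series needed for this grow with $L$. We organize them in terms of interacting 3-bands joined by chains of flipped spins, an idea due to Fisher and Selke [4] and Fisher and Szpilka [5], who treated the infinite lattice (for rigorous work on that case, see [6]). The new ingredients are the interactions with the surfaces, an error bound for interactions among any number of bands, and the solution of the resulting minimization problem.

We consider Ising spins on $\mathbb Z^2\times\{1,\dots,L\}$. The couplings are $J_0>0$ between neighbours in a layer, $J_1>0$ between axial neighbours, and $J_2=-\kappa J_1\le 0$ between axial next-nearest neighbours. As in [1], $J_0=J_1=J$. We put

$$K=J_1/k_BT,\quad x=e^{-K},\quad y=x^2,\quad u=e^{-2J_0/k_BT}=x^2,\quad w=u^4 .$$

A $k$-band is a maximal run of $k$ equally oriented layers. A structure is denoted by its sequence of bands, and structures related by spin reversal or by reflection of the film are identified. A phase is an extremal translation-invariant Gibbs state.

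To state the result, take an integer $p$ with $1\le p\le (L-1)/3$ and $p\equiv L-1 \pmod 2$. Let $\ell\ge3$ be the largest odd number with $p\ell\le L-1$, and define $a\ge1$, $b\ge0$ by

$$a+b=p,\qquad a\ell+b(\ell+2)=L-1 .$$

Mark layers $1=c_0<c_1<\dots<c_p=L$ whose successive spacings form the word

$$A^{a-1}B^{\,b}A,\qquad A=\ell,\quad B=\ell+2. \tag{1}$$

The structure $S_p$ has a 3-band centred on each of $c_1,\dots,c_{p-1}$, and 2-bands elsewhere.

The $S_p$ with the same $\ell$ form a *family*, ordered by increasing $p$. From one member to the next, $a$ rises by $\ell+2$ and $b$ falls by $\ell$. Thus the first member has $a\le\ell+2$ and the last has $b<\ell$. Let

$$P(a)=(4\ell+1)a+3\,(a \bmod 2),\qquad Q(b)=(4\ell+9)b+8\ell+3+2\,(b\bmod 2). \tag{2}$$

Members are *selected* as follows. Place a lower marker on the first member and an upper marker on the last. As long as some member lies between the markers, read $a$ at the lower marker and $b$ at the upper one, and proceed thus:

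- If $P(a)<Q(b)$ and $a\equiv0,1 \pmod 4$, advance the lower marker by one member.
- If $Q(b)<P(a)$ and $b\equiv2,3\pmod 4$, move the upper marker back by one member.
- Otherwise stop.

The selected members are those which have carried a marker.

**Theorem.** *Let $L\ge6$ and $m=\lfloor L/3\rfloor$. There is $T_0(L)>0$ such that, at any $0<T<T_0(L)$, the phases met on increasing $\kappa$ from $0$ to $\infty$ are exactly the following, in this order:*

*(i) the ferromagnet $\langle L\rangle$, followed by $\langle 3^m\rangle$ if $L=3m$, by $\langle 3^{m-1}4\rangle$ if $L=3m+1$, and by $\langle 3^{m-1}5\rangle$ and $\langle 3^m2\rangle$ if $L=3m+2$;*

*(ii) the selected structures $S_p$, in order of decreasing $p$;*

*(iii) for odd $L$, the structure $\langle 2^{(L-1)/2}1\rangle$.*

*Each occupies an interval of positive length. All transitions are of first order, and only the two adjacent structures coexist at them. The number of structures in the list lies between $\frac12\sqrt L$ and $6\sqrt L+10$.*

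Examples are given in Table 1. For $L\le10$ the list agrees with [1–3].

| $L$ | phases following the ferromagnet |
|---|---|
| 9 | $\langle3^3\rangle,\ \langle2^232\rangle,\ \langle2^41\rangle$ |
| 10 | $\langle3^24\rangle,\ \langle23^22\rangle,\ \langle2^5\rangle$ |
| 11 | $\langle3^25\rangle,\ \langle3^32\rangle,\ \langle2^232^2\rangle,\ \langle2^51\rangle$ |
| 12 | $\langle3^4\rangle,\ \langle23232\rangle,\ \langle2^6\rangle$ |
| 14 | $\langle3^35\rangle,\ \langle3^42\rangle,\ \langle2^23232\rangle,\ \langle2^7\rangle$ |

*Table 1. Low-temperature phases in order of increasing $\kappa$.*

Up to $L=36$ every $S_p$ is selected. For instance, at $L=34$ the phase $\langle 2\,3^5(23)^3\,2\rangle$ is stable, which consists of a $\langle3\rangle$ slab on a $\langle23\rangle$ slab. The first omission is $S_{10}$ at $L=37$.

The proof has six steps. Throughout, $L$ is fixed, $T\to0$, and constants may depend on $L$.

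**First, we reduce the problem to a finite series.** Let a column $s=(s_1,\dots,s_L)$ have $n$ bands, among them $n_i$ inner 1-bands and $n_s$ surface 1-bands. Counting bonds gives its axial energy, up to terms independent of $s$, in two equivalent forms:

$$E/J=(2-4\kappa)n+4\kappa n_i+2\kappa n_s, \tag{3a}$$

$$E/J=(2\kappa-1)\sum_{\rm bands}(k-2)_+ +(2\kappa+1)n_i+n_s . \tag{3b}$$

The ground states [2] are therefore the ferromagnet for $\kappa<1/2$, and all columns without 1-bands at $\kappa=1/2$. For $\kappa>1/2$ they consist of 2-bands, supplemented for odd $L$ by one 3-band ($\kappa\le1$) or one surface 1-band ($\kappa\ge1$).

Regard each column as one spin with $2^L$ values. The film becomes a square-lattice model in which unequal neighbours cost at least $2J$, so the Peierls condition holds uniformly in $\kappa$. We use Pirogov–Sinai theory in the form of [7,8]. At low temperature it assigns to each low-lying column a truncated free energy $-k_BT\psi(s)$, which respects the symmetries and has three properties.

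- The phases correspond one to one to the maximizers of $\psi$. In phase $s$, a given column equals $s$ with probability $1-o(1)$.
- The quantity $\psi(s)+E(s)/k_BT$ has a convergent expansion in contours $\gamma$, with weights at most $x^{\eta|\gamma|}$ for some $\eta>0$.
- The truncation does not affect contours with $(\max\psi-\psi(s))\,{\rm diam}\,\gamma\le1$.

By the second property, a maximizer satisfies $E(s)-\min E=O(x^\eta)k_BT$. For any column with this property, contours up to any fixed size are untruncated once $T$ is small. Hence $\psi$ agrees with the ordinary low-temperature series to any fixed order $M$:

$$\psi(s)=-\frac{E(s)}{k_BT}+\sum_{|\partial\Gamma|\le M}\phi(\Gamma)\,u^{|\partial\Gamma|}\,W(\Gamma;s)+O(u^{M+1}). \tag{4}$$

Here $\Gamma$ runs, modulo in-plane translations, over clusters of connected droplets of flipped spins. The Ursell coefficient $\phi$ does not depend on $s$, and $|\partial\Gamma|$ is the total number of broken in-plane bonds. The factor $W$ is the product, over droplets and columns, of the axial Boltzmann factors, and it is bounded. We fix $M=M(L)$ so large that the remainder is negligible in all comparisons below.

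The sum in (4) is $O(w)$, so only columns with $E-\min E=O(w)k_BT$ compete. In the next four steps we work in the corresponding window $K|\kappa-\frac12|=O(w)$. There, setting $\kappa=1/2$ in $W$ changes it only by a factor $1+O(w)$.

Plot $\psi(s)$ against the number of bands $n$. We shall show that, throughout the window, the structures (i) and (ii) are the corners of the concave envelope, and that all other columns lie strictly below it. Terms affine in $n$ are irrelevant for this purpose.

**Secondly, we consider single spin flips.** At $\kappa=1/2$, a flip in layer $z$ has the axial factor

$$g_z=x^{\,2s_z(s_{z-1}+s_{z+1})-s_z(s_{z-2}+s_{z+2})},$$

where $s_z=0$ outside the film. All other clusters are $O(wu^2)$. Thus

$$\psi={\rm const}+K(4\kappa-2)n+w\,[G+O(x^4)],\qquad G=\sum_z g_z-2x. \tag{5}$$

Up to $O(x^4)$, the ferromagnet has $G=(L-4)x^2+2x^3$. For $n\ge2$, the bands contribute to $G$ as follows.

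| | $k=2$ | $k=3$ | $k\ge4$ |
|---|---|---|---|
| inner band | $2x^2$ | $2$ | $2+(k-4)x^2$ |
| surface band | $x^3$ | $1$ | $1+(k-4)x^2+x^3$ |

We maximize the coefficients of $1$, $x^2$ and $x^3$ in turn, at fixed $n\ge2$. Let $d=L-3n$.

- For $d\ge1$, the best column is $\langle3^{n-1}(3+d)\rangle$, with $G=2(n-1)+(d-1)x^2+x^3$.
- For $d=0$, it is $\langle 3^n\rangle$, with $G=2(n-1)$.
- For $d=-1$, it is $\langle 3^{n-1}2\rangle$, with $G=2n-3+o(1)$.
- For $d\le-2$, the best columns consist of 2-bands and 3-bands, with a 2-band at each surface. They have $G=2(L-2n)+o(1)$.

The expression for $d\ge1$ is affine in $n$. The ferromagnet exceeds it by $x^3$, and $\langle3^m\rangle$, if it exists, exceeds it by $x^2-x^3$. Hence all columns with $1<n<m$ lie strictly below the chord from $n=1$ to $n=m$.

This chord has slope $2+o(1)$. The subsequent slopes are, up to $o(1)$,

$$\begin{aligned}&-2,-4,-4,\dots&&(L=3m),\\ &0,-4,-4,\dots&&(L=3m+1),\\ &1,-3,-4,\dots&&(L=3m+2).\end{aligned} \tag{6}$$

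So the structures (i) are corners, and so is the best column at the smallest $n$ with $d\le-2$.

It remains to treat $d\le-2$. These columns are described by marks $1=c_0<\dots<c_p=L$ with arbitrary odd spacings of at least 3, the inner marks being the centres of the 3-bands. Their number of bands is $n=(L+1-p)/2$.

**Thirdly, we calculate the interactions.** Call the two surfaces and the 3-bands *defects*, numbered $0,\dots,p$. Let $s^{ij}$ be the column that retains only the defects $i,\dots,j$ and is continued indefinitely by 2-bands, except beyond a retained surface. Let $s^{i,i-1}$ be the pure 2-band pattern that fits between $c_{i-1}$ and $c_i$. Put $W_{ij}=W(\Gamma;s^{ij})$, with the value zero if $\Gamma$ meets a missing layer. Following [5], define for $i<j$

$$V_{ij}=-\sum_{|\partial\Gamma|\le M}\phi\,u^{|\partial\Gamma|}\,\big(W_{ij}-W_{i+1,j}-W_{i,j-1}+W_{i+1,j-1}\big). \tag{7}$$

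Summed over $i<j$, the brackets telescope to $W_{0p}-\sum_iW_{ii}+\sum_iW_{i,i-1}$. The last two sums involve only isolated defects and the pure pattern. They yield a fixed amount per surface, per 3-band and per 2-band, which is affine in $p$. Therefore

$$\psi=(\text{affine function of }p)-C+O(u^{M+1}),\qquad C=\sum_{i<j}V_{ij}. \tag{8}$$

Let $\ell_1,\dots,\ell_r$ be the spacings between defects $i$ and $j$, let $\Lambda$ be their sum, and let $h=\lfloor r/2\rfloor$. We write $V$, $V_s$ or $V_{ss}$ according as none, one or both of these two defects are surfaces. We claim that the interaction equals

$$(-y)^h\,w^{\lceil\Lambda/2\rceil}\,R, \tag{9}$$

where $R=O(x)$ for $V_{ss}$, and otherwise $R$ is given, up to a factor $1+o(1)$, by

| | $r$ even | $r$ odd |
|---|---|---|
| $V$ | $1$ | $r+1+\sum_{k\ {\rm odd}}(\ell_k-1)/2$ |
| $V_s$ | $x$ | $1$ |

To prove this, relabel the marks as $c_0,\dots,c_r$, and let $Y$ be the set of layers met by $\Gamma$. Successive elements of $Y$ differ by 1 or 2. Removing the first defect changes only layers below $c_0$, and removing the last changes only layers above $c_r$. So the bracket in (7) vanishes unless $\min Y\le c_0+1$ and $\max Y\ge c_r-1$.

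Let $q$ be the number of unit steps in $Y$, plus the distances by which $Y$ overshoots these two limits. Then $2|Y|=\Lambda+q$, so $q\equiv r\pmod2$. Each layer met costs at least four in-plane bonds, whence $|\partial\Gamma|\ge2\Lambda+2q$.

Since $u$ and $y$ are comparable, powers of $y$ must be counted as well. Call an inner centre $c_k$ *isolated* if $c_k\in Y$ but $c_k\pm1\notin Y$. A flip at an isolated centre creates an inner 1-band. By (3a), each isolated centre therefore supplies a factor $y$ to all four weights in (7).

Group the marks into the $h$ pairs $(c_1,c_2),\dots,(c_{2h-1},c_{2h})$. The marks of a pair $(c_k,c_{k+1})$ have opposite parity. If $k+1<r$ and $Y$ has no unit step within $[c_k-1,c_{k+1}+1]$, then $Y$ contains exactly the layers of one parity in that interval, and one of the two centres is isolated. If $k+1=r$, and $Y$ has neither a unit step there nor an overshoot at that end, then $c_k$ is isolated. The intervals are disjoint, so at least $h-q$ centres are isolated. Hence the contribution of $\Gamma$ is

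$$O\big(w^{\Lambda/2}\,y^h\,(u^2/y)^q\big). \tag{10}$$

Relative to $y^hw^{\lceil\Lambda/2\rceil}$, this is $O(x^4)$ for even $r$ with $q\ge2$, and $O(x^2)$ for odd $r$ with $q\ge3$. Both are negligible.

There remain $q=0$ for even $r$ and $q=1$ for odd $r$. The enumeration below shows that all these sets $Y$ have at least $h$ isolated centres. Clusters with a second flip in some layer are therefore of relative order $u^2$, and are negligible too.

The other clusters have one flip per layer of $Y$, all in the same column. Their sum is given by the connected Mayer graphs on $Y$. As $Y$ has no two consecutive unit steps, the only such graph is the chain. Its weight is

$$w^{|Y|}\prod_{\rm sites} g_z\prod_{\rm steps} f=w^{|Y|}\;y\prod_{\rm sites}(g_z/y)\prod_{\rm steps}(yf),$$

with $f=y^{-2s_zs_{z+1}}-1$ for a unit step and $f=y^{s_zs_{z+2}}-1$ for a double step.

The factor $g_z$ equals $y$ in an inner 2-band, $1$ at an edge of a 3-band, and $y^3$ at its centre. In the first and second layer of the film it equals $x^3$ and $x$. Only the two end sites of the chain feel the end defects, so the bracket in (7) simply replaces $g_z$ by $g_z-y$ there. Apart from the prefactor $w^{|Y|}y$, the chain is thus a product of the factors in Table 2.

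| element of the chain | factor |
|---|---|
| site in a 2-band, or double step between opposite spins | $1$ |
| end at $c_0+1$ or $c_r-1$ | $\theta/y$ |
| end at $c_0$ or $c_r$ | $-1$ |
| 3-band passed through its centre only | $y^2$ |
| 3-band passed through both edges | $-1/y$ |
| 3-band passed through its centre and one edge | $1$ |
| unit step across a band boundary | $-y$ |
| unit step inside a 2-band | $1/y$ |

*Table 2. Chain factors, with relative error $O(x)$. Here $\theta=1$ if the end defect is a 3-band, and $\theta=x$ if it is a surface.*

Let $\theta,\theta'$ refer to the two ends, and omit the common factor $w^{|Y|}=w^{\lceil\Lambda/2\rceil}$. For $r=2h$ there is a single chain. It passes $h$ bands through the centre and $h-1$ through the edges, and gives $-\theta\theta'(-y)^h$.

For $r=2h+1$ there are four types of chain.

- Two chains overshoot one end. They pass $h$ centres and $h$ pairs of edges, and together give $-(\theta+\theta')(-y)^h$.
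- The unit step crosses a band boundary in the $k$th spacing, with $k$ odd. There are $(\ell_k-1)/2$ positions. Each chain passes $h$ centres and $h$ pairs of edges, and gives $-\theta\theta'(-y)^h$.
- The unit step lies in one of the $r-1$ inner 3-bands. Each chain passes $h$ further centres and $h-1$ pairs of edges, and again gives $-\theta\theta'(-y)^h$.
- The unit step lies inside a 2-band in the $k$th spacing, with $k$ even. These chains pass $h+1$ centres and $h-1$ pairs of edges, and are $O(y^{h+1})$.

The leading terms all have the same sign. Adding them proves (9).

**Fourthly, we minimize $C$ at fixed $p$.** For $p=1$ there is only one column, so let $p\ge2$. By (9), the pair terms are repulsive:

$$V(\ell)\sim\tfrac12(\ell+3)\,w^{(\ell+1)/2},\qquad V_s(\ell)\sim w^{(\ell+1)/2}.$$

The pair terms of the shortest spacings dominate all other terms. A minimizer therefore makes its shortest spacing as long as possible, namely equal to the $\ell$ of (1).

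It then has at least $a$ spacings $A$, and exactly $a$ only if all the others are $B$. A short spacing is cheaper next to a surface. So the minimizer consists of $a$ letters $A$ and $b$ letters $B$, with $\min(a,2)$ of the $A$ at the ends, and

$$C\sim\chi(a)\,w^{(\ell+1)/2},\qquad \chi(a)=\min(a,2)+\tfrac12(\ell+3)(a-2)_+ . \tag{11}$$

For $a\le2$ or $b=0$, this fixes the word up to reflection. Otherwise all remaining words have identical pair terms, and the next terms are

$$V(AA)\sim-yw^{\ell},\qquad V_s(AA)\sim-xyw^{\ell}.$$

All others are $O(yw^{\ell+1})$. The first term forces the $a-2$ inner letters $A$ into a single block, and the second attaches that block to one end. Thus $S_p$ is the unique minimizer.

**Fifthly, we find the convex envelope of $C(S_p)$.** Fix a family, and measure the increments $C(S_p)-C(S_{p-2})$ in units of its $w^{(\ell+1)/2}$. By (11), and up to $o(1)$, they behave as follows.

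- They vanish if $S_p$ belongs to an earlier family.
- They are positive and at most $\chi(\ell+2)=2+\frac12\ell(\ell+3)$ for the first member.
- They are bounded, and at least $1+\frac12(\ell+1)(\ell+3)$, for the other members.
- They diverge to $+\infty$ in later families.

So the first and last members of every family are corners.

Now take a family with at least three members. For $a\ge2$, listing the subwords of (1) gives

$$\begin{aligned}C(S_p)={}&\sum_{r=1}^{a-1}\big[(a-1-r)V(A^r)+V_s(A^r)\big]+\sum_{j=1}^{b}(b+1-j)V(B^j)\\&+\sum_{j=0}^{b}V_s(B^jA)+\sum_{i=1}^{a-2}\sum_{j=1}^{b}V(A^iB^j)\\&+\sum_{j=1}^{b}V_s(A^{a-1}B^j)+\sum_{i=1}^{a-2}V_s(A^iB^bA)+V_{ss}(A^{a-1}B^bA).\end{aligned}$$

Let $C_0$ be obtained by dropping the last line and extending all upper limits to infinity. The sums remain finite because of the cutoff $M$. The function $C_0$ is affine in $a$ and $b$, and hence in $p$.

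Every term of $C-C_0$ is either part of

$$\alpha=V(A^a)-V_s(A^a)\qquad\text{or}\qquad\beta=V_s(AB^bA),$$

or else has at least as many spacings as one of these two words and a total length larger by at least 2. By (9), terms of the second kind are smaller than $\alpha$ or $\beta$ by a factor $O(w/x)$. For $a=2$ the term $\beta$ is absent, but then $b\ge1$ and $\beta=o(\alpha)$. Consequently

$$C(S_p)-C_0=\alpha+\beta+o(|\alpha|+|\beta|). \tag{12}$$

This also holds for $a=1$, since then $C=V_s(A)$ and $C_0=2V_s(A)-V(A)$ up to $o(w^{(\ell+1)/2})$.

Inserting $y=x^2$ and $w=x^8$ in (9) gives, up to positive constants,

$$\alpha\sim(-1)^{\lfloor a/2\rfloor}x^{P(a)},\qquad \beta\sim(-1)^{\lfloor b/2\rfloor+1}x^{Q(b)}. \tag{13}$$

Suppose that the two markers stand on corners and that $P(a)<Q(b)$. Then the deviation (12) at the lower marker dominates the deviations of all later members up to the upper marker.

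- If $\alpha>0$, that is $a\equiv0,1\pmod4$, the next member lies strictly below every chord from the lower marker to a further member in this range. It is therefore a corner.
- If $\alpha<0$, all intermediate members lie strictly above the chord joining the markers.

The case $Q(b)<P(a)$ is symmetric, with $\beta>0$ for $b\equiv2,3\pmod4$. This is the selection rule.

We must still exclude $P(a)=Q(b)$. Since $a$ and $b$ change by odd numbers, three successive values of either are distinct modulo 4. Each marker therefore moves at most twice, and $b<3\ell$ throughout.

As $P$ is always even, a tie requires odd $b$, and then $Q\equiv8b+3 \pmod{4\ell+1}$. For odd $a$, a tie forces $4\ell+1$ to divide $b$, which is impossible. For even $a$, it forces $8b+3=j(4\ell+1)$. Since $4\ell+1\equiv5\pmod 8$, this gives $j\equiv7\pmod8$, and so $b>3\ell$, which is impossible too. The envelope is now completely determined.

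**Finally, we leave the window and order the phases.** Outside the window, only odd $L$ with $\frac12<\kappa\le1+O(w/K)$ needs attention. We first compare the columns $\langle2^\nu32^{\nu'}\rangle$. By (3b) and parity, their weights $W$ and those of the auxiliary columns remain bounded.

Put $t=x^{2\kappa}$. The single-flip factors are $t^2$ in an inner 2-band and $(1,x^4t^2,1)$ in an inner 3-band. Counted from the outside, they are $(x^2t,t)$ in a surface 2-band and $(x^2/t,x^4t,1)$ in a surface 3-band. Between opposite spins, $f=x^4-1$ for a unit step and $f=t^{-2}-1$ for a double step.

For $\nu,\nu'\ge1$, (8) holds with $C=U_\nu+U_{\nu'}+O(w^{\nu+\nu'+1})$, where $U_\nu=V_s(2\nu+1)$. One shortest chain starts in layer 1, and $\nu+1$ start in layer 2. They give

$$U_\nu=w^{\nu+1}\Big\{(1-t^2)^\nu\Big[(1-t^2)\Big(1-\frac{x^2}{t}\Big)+(\nu+1)\,t(1-t)(1-x^4)\Big]+O(u^2)\Big\}. \tag{14}$$

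The single-flip factors show that moving the 3-band from the interior to a surface costs the same expression with $\nu=0$.

In the present range, $x^2/t\le1+O(w)$ and $t\le x$. Hence $U_\nu/w^{\nu+1}$ is bounded above, and is at least a positive multiple of $x^2$. Since $w\ll x^2$, the best column maximizes $\min(\nu,\nu')$, and this column is $S_2$.

Near $\kappa=1$, the only further competitor is the structure (iii). It has one flip without axial cost, whereas $S_2$ has two. They can therefore coexist only at $K(2\kappa-2)=w(1+o(1))$.

We have now shown that, at every $\kappa$, all phases belong to the list. The free energy is concave in $\kappa$, and the mean of $\partial E/\partial\kappa$ in any phase is the slope of a supporting line. By (3a), this mean drops by at least $2J-o(1)$ from each entry of the list to the next. So the phases occur in the stated order, and the transitions are of first order.

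The set of $\kappa$ at which a given phase exists is closed, because limits of Gibbs states are Gibbs states. Two entries of (i) and (ii) can coexist only in the window. They must then be neighbours in the list, since a corner between them would have larger $\psi$. The structure (iii) can coexist only with $S_2$. The first entry is stable at $\kappa=0$ and the last at large $\kappa$, so every entry occupies an interval of positive length.

To count the entries, note that each family has $\ell<\sqrt L$ or a member with $p\le\sqrt L$. There are thus at most $\sqrt L+1$ families. Each has at most six selected members, and (i) and (iii) add at most four structures. Conversely, if $(p+1)^2\le L$, then $(L-1)/p-(L-1)/(p+2)\ge2$, so $S_p$ is the last member of its family. These $S_p$, together with (i), number at least $\frac12\sqrt L$. This completes the proof.

The proof also locates the transition lines. By (5) and (6), $K(4\kappa-2)/w$ tends to $-2$ at the boundary of the ferromagnet. At the next boundaries it tends to $2$ for $L=3m$, to $0$ for $L=3m+1$, and to $-1$ and $3$ for $L=3m+2$. At all transitions between structures $S_p$ it tends to $4$.

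The result persists when the in-plane coupling is strengthened, because the estimates use only $u\le y$. For $J_0>J_1$ and $\omega=8J_0/J_1$, the exponents (2) become

$$P=2\lfloor a/2\rfloor+\omega\lceil a\ell/2\rceil,\qquad Q=b+2+(-1)^b+\omega\big(\ell+\lceil b(\ell+2)/2\rceil\big),$$

and the theorem holds whenever the selection rule meets no tie. We have not estimated $T_0(L)$. It should decrease with $L$, since at fixed temperature the bulk sequence is cut off and mixed phases appear [5]. The phases that arise only at higher temperatures, including the partially disordered ones of [1–3], lie outside the present analysis.
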